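# Large Average Subtensors of Linear Size: Optimal Algorithms and the Onset of Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an order-$p$ tensor of side $N$ with i.i.d. standard normal entries, we seek a $k\times\cdots\times k$ subtensor with the largest average. For $k=\alpha N$, Hegade and Kızıldağ showed that an overlap gap appears once $p$ is large enough in terms of $\alpha$. To our knowledge, no efficient algorithm was known to approach the optimum for any $p\ge2$ and any $\alpha\in(0,1)$.

We show that every order $p$ has a range of linear sizes with no statistical-computational gap. If $N-k\le c_0N/(p\log p)$, a linear-time algorithm finds a subtensor whose average is within a factor $1-\epsilon$ of the optimum. For submatrices, the same holds for every $\alpha\ge1/3$. Stable algorithms, on the other hand, fail when $N-k\ge 10^4N/p$. These bounds locate the transition up to a factor $O(\log p)$.

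The main step is a criterion for a zero-temperature Parisi measure to have connected support. The criterion allows interactions of any order. It also shows that every Ising mixed $p$-spin model in a strong enough external field has no overlap gap, and can therefore be optimized efficiently.

## 1. Introduction

Let $\boldsymbol A\in(\mathbb R^N)^{\otimes p}$ have i.i.d. $\mathcal N(0,1)$ entries. For a tuple $\mathcal I=(I_1,\dots,I_p)$ of $k$-subsets of $[N]$, put

$$\operatorname{Ave}(\mathcal I)=\frac1{k^p}\sum_{i_1\in I_1,\dots,i_p\in I_p}A_{i_1,\dots,i_p},\qquad M^*=\max_{\mathcal I}\operatorname{Ave}(\mathcal I).$$

The case $p=2$ is a basic model for biclustering. Bhamidi, Dey and Nobel [BDN17] singled out the linear regime $k=\alpha N$ as an open problem. Hegade and Kızıldağ [HK25] introduced the tensor version and studied this regime for large $p$. They proved that $M^*$ is close to the first moment bound

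$$E_{\max}=\sqrt{2pk^{-p}\log\tbinom Nk},$$

and that the multi Overlap Gap Property (OGP) holds above any fixed fraction of it. Their algorithm applies to $k=o(\log^{1.5}N)$ and loses a factor $2\sqrt p/(p+1)$. They left open both the case of fixed $p$ and the design of algorithms for larger $k$. This leads to the question:

> *For a fixed order $p$, at which linear sizes can the best subtensor be found efficiently?*

We prove that it can be found when fewer than a constant times $N/(p\log p)$ indices are discarded in each mode. We also prove that the OGP is present when more than a constant times $N/p$ are discarded.

### 1.1 Connections to the $p$-Spin Glass Model

Encode $I_j$ by a vector in $\{-1,1\}^N$ with magnetization $\mu=2\alpha-1$. Up to normalization, the objective is a $p$-species spin glass with covariance $\prod_j(1+2\mu+R_j)/4$, where $R_j$ is the overlap in species $j$. This is a mixture of interactions of all orders up to $p$. The size constraint acts as an external field.

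For one-species models, incremental algorithms reach the ground state if the minimizer of the Parisi functional has no gap in its support [Mon19, EMS21, Sel24]. The difficulty is to verify this hypothesis.

### 1.2 Prior Work

For small $k$, Gamarnik and Li [GL18] introduced the incremental greedy procedure. Bhamidi, Gamarnik and Gong [BGG25] proved its tensor version optimal among online algorithms. At linear size, Erba et al. [EKPZ24] predicted a phase diagram for submatrices by the replica method. Gamarnik, Jagannath and Sen [GJS21] proved an OGP for a planted principal submatrix of small density. Boursier and Mourrat [BM26] identified the free energy of non-convex multi-species models at fixed magnetization. Their theorem supplies our upper bound on $M^*$.

The no-gap hypothesis was recently proved for the Sherrington–Kirkpatrick (SK) model. Lopatto treated positive temperature, both without a field [Lop26a] and with a deterministic field [Lop26b]. Chen [Che26] treated zero temperature without a field. All three results concern two-spin interactions.

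## 2. Overview of Our Results

Throughout, $p\ge2$ and $\alpha\in(0,1)$ are fixed, $k=\lfloor\alpha N\rfloor$, and $N\to\infty$.

**Optimal Algorithms.** Our main result is unconditional.

**Theorem 2.1** (Informal, see Theorem 3.1). *Suppose that $1-\alpha\le c_0/(p\log p)$, or that $p=2$ and $\alpha\ge1/3$. Then an algorithm running in time $O_\epsilon(N^p)$ finds a subtensor with average at least $(1-\epsilon)M^*$ w.h.p.*

**Absence of an Overlap Gap.** The criterion behind Theorem 2.1 also applies to the standard Ising models.

**Theorem 2.2** (Informal, see Theorem 4.1 and Corollary 4.2). *Every Ising mixed $p$-spin model in a sufficiently strong external field has no overlap gap at zero temperature.*

**Algorithmic Barriers.** The dependence on $p$ in Theorem 2.1 is sharp for stable algorithms, up to the logarithm.

**Theorem 2.3** (Informal, see Theorem 5.1). *If $1-\alpha\ge10^4/p$, then no stable algorithm reaches $\frac34M^*$ w.h.p.*

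**Comparison with [Lop26a, Che26].** We use Lopatto's strategy, which excludes a gap through the third derivative of a self-consistency function $\Gamma$. The covariance identity in Lemma 7.4 is his. The backward inequalities in Lemma 7.1 and the zero-field form of Lemma 7.3 also come from this line of work. We reprove what we need.

For the SK model it suffices to know the sign of $\Gamma'''$. Higher-order interactions contribute curvature terms of the wrong sign, and a strong field destroys the monotonicity properties behind the sign argument. We handle both problems with forward inequalities that carry explicit defects, and with a lower bound on $\Gamma'''/\Gamma'$ of order $(1-t)^{-2}$ that dominates these defects.

**Notation.** We write w.h.p. for "with probability $1-o(1)$". Logarithms are natural, $H$ is the binary entropy, and $G\sim\mathcal N(0,1)$. Subscripts $t$ and $x$ on functions of $(t,x)$ denote derivatives.

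## 3. Ground-State Value and Algorithmic Guarantees

For $\alpha>1/4$, let

$$f(t)=1-4\alpha\bigl(1-t^{1/(p-1)}\bigr),\qquad 0\le t\le1. \tag{3.1}$$

This function is increasing and concave. It satisfies $f(1)=1$ and has a zero $t_-\in(0,1)$.

An *order parameter* is a nonnegative, nondecreasing, right-continuous, integrable function $\gamma$ on $[0,1)$ that vanishes on $[0,t_-)$. Let $\Phi=\Phi_\gamma$ solve the Parisi equation

$$\Phi_t+\tfrac12\bigl(\Phi_{xx}+\gamma(t)\Phi_x^2\bigr)=0,\qquad \Phi(1,x)=|x|.$$

With $\mu=2\alpha-1$, define

$$\mathcal P(\gamma,h)=\Phi_\gamma(0,h)-\mu h-\frac12\int_0^1\gamma f\,dt,\qquad V=\frac p{2\alpha}\inf_{\gamma\text{ bounded},\,h\in\mathbb R}\mathcal P(\gamma,h).$$

**Theorem 3.1.** *There is an absolute constant $c_0>0$ with the following property. Suppose that $1-\alpha\le c_0/(p\log p)$, or that $p=2$ and $\alpha\ge1/3$. Then $k^{(p-1)/2}M^*\to V>0$ in probability. Moreover, for every $\epsilon>0$ there is a randomized algorithm that uses $O(N^p)$ arithmetic operations and outputs $\mathcal I$ with $\operatorname{Ave}(\mathcal I)\ge(1-\epsilon)M^*$ w.h.p.*

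The implied constant depends on $p$, $\alpha$ and $\epsilon$. See Section 7.5 for the proof.

### 3.1 The Algorithm

Given $(\gamma,h)$, write $u=\Phi_x$ and $c=\Phi_{xx}$. For a Brownian motion $B$, let

$$dX_t=\gamma(t)u(t,X_t)\,dt+dB_t,\qquad X_0=h,\qquad \Gamma(t)=\mathbb E\,u(t,X_t)^2. \tag{3.2}$$

We will find $(\gamma,h)$ and a time $t_1<1$, as close to $1$ as we wish, such that

$$u(0,h)=\mu,\qquad \Gamma\ge f\ \text{ on }[0,t_1]. \tag{3.3}$$

Fix $0<\delta<1-\Gamma(t_1)$. Define $\tau_0=0$ and $f(\tau_{r+1})=\Gamma(\tau_r)+\delta$. By (3.3), this sequence increases and passes $t_1$ at some finite first index $L$.

Let $\zeta=\pm\sqrt\delta$ have a uniform sign, independent of $B$. Define the martingale

$$\chi_r=\frac{1+\zeta+u(\tau_r,X_{\tau_r})}2\quad(r<L),\qquad \chi_L=\frac{1+\zeta+\operatorname{sgn}X_1}2.$$

Put $q_r=\mathbb E\chi_r^2$ and $q_{-1}=0$. The grid is chosen so that

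$$q_r^{p-1}=\alpha^{p-1}\tau_{r+1}\qquad(-1\le r<L). \tag{3.4}$$

The algorithm runs one copy of $(\zeta,B,X)$ for each mode $j\in[p]$ and each index $i\in[N]$. The tensor supplies the Brownian increments. Let $\mathbf x_r^j\in\mathbb R^N$ collect the values of $\chi_r$ in mode $j$.

> **Algorithm 1.** For $r=0,\dots,L-1$, perform each of the following steps in all modes $j$.
>
> 1. Apply Gram–Schmidt to $\mathbf x_0^j,\dots,\mathbf x_r^j$ to obtain orthonormal vectors $\mathbf e_0^j,\dots,\mathbf e_r^j$. Set $\mathbf m_r^j=\sum_{a\le r}\sqrt{q_a-q_{a-1}}\,\mathbf e_a^j$, with $\mathbf m_{-1}^j=0$.
> 2. Contract $\boldsymbol A$ with $\Delta_r^j=\bigotimes_{l\ne j}\mathbf m_r^l-\bigotimes_{l\ne j}\mathbf m_{r-1}^l$. In the resulting vector, replace the components along $\mathbf e_0^j,\dots,\mathbf e_r^j$ by fresh $\mathcal N(0,\|\Delta_r^j\|^2)$ variables. Call the outcome $\mathbf g_r^j$.
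> 3. Use the coordinates of $\alpha^{-(p-1)/2}\mathbf g_r^j$ as the increments $B_{\tau_{r+1}}-B_{\tau_r}$. Interpolate by independent Brownian bridges and advance $X$.
>
> Continue each copy to time $1$ with fresh randomness. Let $I_j$ consist of the indices with $X_1>0$. Add or delete indices until $|I_j|=k$.

This is a partite form of the incremental algorithms in [Sub21, Mon19, EMS21, Sel24]. The projection in Step 2 takes the place of the Onsager correction.

## 4. Absence of an Overlap Gap

In this section, $f$ is any continuous, strictly increasing, concave function on $[0,1]$ that is smooth on $(0,1]$. We assume that $f(1)=1$, that $b:=f'(1)>0$, and that $f(t_-)=0$ for some $t_-\in[0,1)$. We also assume that $h\ne0$ or $t_->0$.

Let $S\subset[t_-,1)$ be the support of $d\gamma$. Call $(\gamma,h)$ *stationary* if $S$ is nonempty and

$$F(t)=\int_t^1(\Gamma-f)$$

attains its minimum over $[t_-,1]$ at every point of $S$. This is the first-order condition for minimizing the Parisi functional. Put

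$$t_0=\min S,\qquad s_0=1-t_0,\qquad \theta=|h|/t_0,\qquad \lambda_0=(\theta^2-1/t_0)_+.$$

**Theorem 4.1.** *Let $(\gamma,h)$ be stationary. Then $S$ is an interval under either of the following conditions.*

1. *The function $f$ is affine and $2h^2\le t_0$.*
2. *We have $s_0\le\frac19$, $\theta^2s_0\le\frac1{20}$ and $\lambda_0s_0\le\frac1{60}$. In addition, on $[t_0,1]$,*
$$|f''|/f'\le10^{-4}/s_0,\qquad f'''/f'\le10^{-5}/s_0^2.$$

Now consider the Hamiltonian $H_N(\sigma)+h\sum_i\sigma_i$ on $\{-1,1\}^N$. Here $H_N$ is centered Gaussian with covariance $N\xi(R)$, and $\xi(q)=\sum_{j=2}^P\beta_j^2q^j\not\equiv0$.

**Corollary 4.2.** *There is $h_\xi<\infty$ such that, for $|h|\ge h_\xi$, the zero-temperature Parisi measure of this model has support $[q_0,1)$ for some $q_0<1$. For $\xi(q)=q^p$, it suffices that $h^2\ge p(2\log p+\log\log p+C)$, where $C$ is an absolute constant.*

This is the no overlap gap hypothesis of Sellke [Sel24]. His algorithm therefore comes within $\epsilon N$ of the ground state of these models w.h.p.

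**Proof Sketch.** On a gap of $S$, the ratio $\Gamma'/f'$ has an interior maximum, and there $\Gamma'''/\Gamma'\le f'''/f'$. We write $\Gamma'''/\Gamma'$ as a sum of two covariances and a term due to the curvature of $f$. The positive part of this sum has order at least $(1-t)^{-2}$. The field and the curvature cost $O\bigl((1+h^2)(1-t)\bigr)$ times as much. A strong field forces $1-t_0$ to be exponentially small in $h^2$, so the positive part wins.

## 5. Algorithmic Barriers from the Overlap Gap Property

Let $d(\mathcal I,\mathcal I')=(pk)^{-1}\sum_j|I_j\setminus I_j'|$. Call an algorithm *stable* if there is an integer $K$, independent of $N$, with the following property. When the algorithm is run with the same random seed on two $\cos(\pi/2K)$-correlated Gaussian tensors, its two outputs are within distance $5/p$ w.h.p.

**Theorem 5.1.** *If $p(1-\alpha)\ge10^4$, then no stable algorithm outputs $\mathcal I$ with $\operatorname{Ave}(\mathcal I)\ge\frac34M^*$ w.h.p.*

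The proof, in Section 7.6, is the standard ensemble OGP argument. It is a two-replica version of the computation in [HK25], made uniform in $\alpha$.

## 6. Open Questions and Future Work

**The Exact Transition.** Our results leave open the window $c_0/(p\log p)<1-\alpha<10^4/p$. For $p=2$ they say nothing about $\alpha<1/3$. We expect a single critical value of $\alpha$ for each $p$, but we do not prove this.

**Beyond Stable Algorithms.** Theorem 5.1 concerns a restricted class of algorithms. It does not rule out all polynomial-time algorithms.

## 7. Proofs

### 7.1 Preliminaries

We use the following standard facts [AC17, CHL18, EMS21]; see also [Che26, Section 3].

- **(P1)** The function $\Phi$ is even in $x$. For $t<1$ we have $c>0$ and $u\to\pm1$ as $x\to\pm\infty$. For $T<1$, all $x$-derivatives of $u$ are bounded on $[0,T]\times\mathbb R$. These derivatives converge locally uniformly if $\gamma$ is approximated in $L^1$ by order parameters and $|x|$ is approximated uniformly by convex $1$-Lipschitz functions.
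- **(P2)** The process $u(t,X_t)$ is a martingale with differential $c\,dB$ and terminal value $\operatorname{sgn}X_1$. Hence $\Gamma'=\mathbb Ec^2$, which is continuous on $[0,1)$. Moreover,
$$|h|+\tfrac12\int\gamma\le\Phi(0,h)=\mathbb E|X_1|-\tfrac12\int\gamma\Gamma.$$
- **(P3)** The value $\Phi_\gamma(0,h)$ is Lipschitz in $\gamma\in L^1$. Its derivative toward another order parameter $\tilde\gamma$ is $\frac12\int(\tilde\gamma-\gamma)\Gamma$.

On an interval where $\gamma\equiv m$, Itô's formula gives

$$\Gamma''=\mathbb E[c_x^2-2mc^3],\qquad \Gamma'''=\mathbb E[c_{xx}^2-12mcc_x^2+6m^2c^4]. \tag{7.1}$$

If $\gamma$ is bounded, then so is the drift of $X$. In that case $\operatorname{Var}(\operatorname{sgn}X_1\mid X_t)$ is bounded below on the event $|X_t|\le\sqrt{1-t}$, and this event has probability $\Omega(\sqrt{1-t})$. Thus $1-\Gamma(t)=\Omega(\sqrt{1-t})$, while $1-f(t)=O(1-t)$. Consequently,

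$$\gamma\text{ bounded}\quad\Longrightarrow\quad F(t)<0\text{ for all }t<1\text{ close to }1. \tag{7.2}$$

### 7.2 Shape Inequalities

At time $t$, put $s=1-t$ and $m=\gamma(t)$, and define

$$z=-\frac{c_x}{2c},\quad y=z_x,\quad a=mc,\quad D=y-a,\quad J=z-mu,\quad Y=zD-D_x.$$

We will repeatedly use the identities

$$a_x=-2za,\qquad J_x=D,\qquad (z^2+a)_x=2zD.$$

**Lemma 7.1.** *For $t<1$ and $x\ge0$,*

$$D\ge0,\qquad Y\ge0,\qquad (D/c)_x\ge0,\qquad z\ge\frac x{2s}.$$

*In particular, $y,J\ge0$ and $u(t,x)\ge\mathbb P(\sqrt s\,|G|\le x)$.*

*Proof.* By (P1), we may work with a step function $\gamma\le\Lambda$ and the terminal condition $\Lambda^{-1}\log\cosh(\Lambda x)$, and then let $\Lambda\to\infty$.

In this setting $|\partial_x^nc|\le C_nc$ for every $n$. The bound holds at time $1$, and it propagates by induction on $n$ through the Feynman–Kac formula for the differentiated equation. Hence all coefficients below are bounded and the maximum principle applies.

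Let $\mathcal L=-\partial_t-\frac12\partial_x^2+(J+z)\partial_x$ and $j=D_x+2zD=c\,(D/c)_x$. Between jumps of $\gamma$, the Parisi equation gives

$$\mathcal Lz=2za,\qquad \mathcal La=a^2-4z^2a,\qquad \mathcal LD=-(D+y)D.$$

Differentiating and using the product rule, we obtain

$$\mathcal LY=3zD^2-(4D+y)Y,\qquad \mathcal Lj=6zD(D+y+a)-4(D+y)j.$$

At time $1$, with $m=\Lambda$, we have $D=Y=j=0$. When $m$ drops by $\delta$ in backward time, $(D,Y,j)$ increases by $(\delta c,3\delta zc,0)$. The maximum principle first gives $D\ge0$, and hence $z\ge0$ on $x\ge0$. It then gives $Y,j\ge0$ on $x\ge0$, since these two functions are odd.

Next, we have

$$-z_t=\tfrac12z_{xx}-2zz_x+(muy+2za),$$

and the last bracket is nonnegative. By comparison, $z$ is at least the corresponding function for $\gamma\equiv0$, which tends to $x/(2s)$ as $\Lambda\to\infty$.

Finally, $c/2$ is a probability density. We have just shown that its ratio to the $\mathcal N(0,s)$ density decreases in $|x|$. This gives the bound on $u$. ∎

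**Lemma 7.2.** *If $(\gamma,h)$ is stationary, then $\Gamma=f$ and $\Gamma'\le f'$ on $S$, and $\Gamma\ge f$ on $[0,t_0]$. Moreover,*

$$s_0\le\frac{1-u(0,h)^2}{b},\qquad s_0\le\frac{e^{-h^2}}{b^2}. \tag{7.3}$$

*Proof.* Since $\Gamma(t_-)>0=f(t_-)$, the point $t_-$ does not minimize $F$. Every point of $S$ is therefore an interior minimum, so $F'=0$ and $F''\ge0$ there. On $[0,t_0]$, the function $\Gamma-f$ is convex by (7.1). At $t_0$ it vanishes and has nonpositive slope, so it is nonnegative on this interval.

Concavity gives $bs_0\le1-f(t_0)=1-\Gamma(t_0)$. The first bound in (7.3) follows from $\Gamma(t_0)\ge\Gamma(0)$.

For the second bound, note that $X_{t_0}\sim\mathcal N(h,t_0)$. By Lemma 7.1, $\Gamma(t_0)\ge\mathbb E[\operatorname{sgn}G_1\operatorname{sgn}G_2]$, where $G_1,G_2\sim\mathcal N(h,1)$ are jointly Gaussian with correlation $t_0$. Differentiating in the correlation gives

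$$bs_0\le\frac2\pi\int_{t_0}^1\frac{e^{-h^2/(1+r)}}{\sqrt{1-r^2}}\,dr\le\frac2\pi e^{-h^2/2}\arccos t_0\le e^{-h^2/2}\sqrt{s_0}.\qquad∎$$

Let $\rho(t,\cdot)$ be the density of $X_t$ multiplied by an independent uniform sign. Define

$$\ell=-\rho_x/\rho,\qquad v=\ell+mu,\qquad R=v^2-v_x.$$

Under condition 1 of Theorem 4.1, we have $\lambda_0=0$, and we set $\varepsilon_0=0$. Under condition 2, we set $\varepsilon_0=2\theta^4$. In both cases, let

$$\lambda(t)=\frac{\lambda_0}{1-\lambda_0(t-t_0)},\qquad \varepsilon(t)=\frac{\varepsilon_0}{(1-\lambda_0(t-t_0))^2}.$$

These functions satisfy $\lambda'=\lambda^2$, $\varepsilon'=2\lambda\varepsilon$ and $\varepsilon\ge2\lambda^2$. They also satisfy

$$\lambda s\le\tfrac1{59},\qquad \varepsilon s^2\le0.0052. \tag{7.4}$$

**Lemma 7.3.** *Let $t>t_0$ lie in an open interval on which $\gamma$ is constant. Then, for $x\ge0$,*

$$v_x\ge-\lambda,\qquad R_x\ge-2\lambda v-\varepsilon x,\qquad \ell\le x/t.$$

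*Proof.* First let $\gamma$ be a step function vanishing before $t_0$. The function $r=\rho e^{-\gamma(t)\Phi}$ solves the heat equation between jumps. At a jump of size $\delta$, it is multiplied by $e^{-\delta\Phi}$. We have $v=-r_x/r$.

Both operations preserve the boundedness of $v-x/t$ and its derivatives. We may therefore apply the maximum principle to $\mathcal D=\partial_t-\frac12\partial_x^2+v\partial_x$, for functions of at most linear growth. Set

$$\tilde v=v+\lambda x,\qquad \Psi=R_x+2\lambda v+\varepsilon x,\qquad \omega=x/t-\ell.$$

These three functions are odd. We must show that $\tilde v_x$, $\Psi$ and $\omega$ are nonnegative on $x\ge0$.

*Initial values.* Just before $t_0$, we have $v=\ell=x/t_0-\theta\tanh(\theta x)$. Hence $\tilde v_x\ge0$ and $\omega\ge0$. Also,

$$R_x=\frac{2x}{t_0^2}-\frac{2\theta}{t_0}\bigl(\tanh\theta x+\theta x\operatorname{sech}^2\theta x\bigr)\ge\Bigl(\frac2{t_0^2}-\frac{4\theta^2}{t_0}\Bigr)x.$$

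Under condition 1, the right side is nonnegative. Under condition 2, we obtain $\Psi\ge2x[(\theta^2-1/t_0)^2-\lambda_0^2]\ge0$.

*Between jumps.* We have $\mathcal Dv=0$ and $R_x=-2v_t$. These identities, together with the Fokker–Planck equation for $\rho$, give

$$\begin{aligned}
(\mathcal D+v_x-\lambda)\tilde v_x&=0,\\
(\mathcal D+v_x)\Psi&=2\lambda\tilde v\tilde v_x+\varepsilon\tilde v+(\varepsilon-2\lambda^2)x\tilde v_x,\\
(\mathcal D+1/t+a)\omega&=mu/t+ax/t+2za.
\end{aligned}$$

The first equation preserves $\tilde v_x\ge0$. The other two right sides are then nonnegative.

*At a jump.* The function $\omega$ is unchanged, and $v$ becomes $v+\delta u$. So $\tilde v_x$ increases by $\delta c$, and $\Psi$ increases by

$$2\delta\bigl[\tilde v_xu+(v+z+\delta u)c\bigr].$$

This is nonnegative because $v+z\ge(1/(2s)-\lambda)x\ge0$.

*General $\gamma$.* Approximate $\gamma$ by step functions that vanish before $t_0$ and agree with $\gamma$ on the given interval. Fix $t'<t$ in that interval. Then $r(t,\cdot)$ is the Gaussian convolution of $e^{-m\Phi(t',\cdot)}\rho(t',\cdot)$. By (P1), it converges along with all its derivatives, and the inequalities pass to the limit. ∎

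Fix a time $t$ as in Lemma 7.3. Put $w=c^2\rho$, and let $\langle\cdot\rangle$ denote the average on $[0,\infty)$ with weight $w$. Define

$$n=z+\ell=J+v,\qquad \varphi=2z^2-a,$$

$$Q=2z^2+2z\ell+\rho_{xx}/\rho=R+2vJ+J^2+z^2+a,\qquad W=2D-z^2-a+\tfrac12Q.$$

Since $-w_x/w=3z+n$, integration by parts gives, for odd $\psi$,

$$\langle\psi_x\rangle=\langle\psi\,(3z+n)\rangle. \tag{7.5}$$

All integrations by parts below are legitimate. Indeed, $c>0$ and the boundedness of $c_{xx}$ imply $c_x^2\le2c\|c_{xx}\|_\infty$. Hence $z^2c$, $yc$ and $zy_xc^2$ are bounded. Moreover, $\rho$ and its derivatives have Gaussian decay, by the convolution formula in the last proof.

**Lemma 7.4.** *We have*

$$\frac{\Gamma''}{2\Gamma'}=\langle\varphi\rangle,\qquad \frac{\Gamma'''}{2\Gamma'}=2\langle zY\rangle+\langle\varphi W\rangle,\qquad \langle W\rangle=\langle D\rangle+2\langle\varphi\rangle.$$

*Proof.* Formula (7.1) gives the first identity. It also gives

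$$\frac{\Gamma'''}{2\Gamma'}=\langle8z^4-8z^2y+2y^2-24az^2+3a^2\rangle. \tag{7.6}$$

Moving the derivatives off $\rho$, we find for $\psi\in\{1,\varphi\}$ that

$$\langle\psi Q\rangle=\langle\psi_{xx}-6z\psi_x+(10z^2-2y)\psi\rangle.$$

The choice $\psi=1$ proves the third identity. For $\psi=\varphi$, substitute

$$\varphi_x=4zy+2za,\qquad \varphi_{xx}=4y^2+4zD_x-12az^2+2ay.$$

This yields

$$\tfrac12\langle\varphi Q\rangle=\langle2y^2+2zD_x+10z^4-14z^2y-17az^2+2ay\rangle.$$

Adding $\langle2zY+\varphi(2D-z^2-a)\rangle$ gives the right side of (7.6). ∎

### 7.3 Proof of Theorem 4.1

Suppose that $t'<t''$ belong to $S$ and that $S\cap(t',t'')=\varnothing$. Then $\gamma\equiv m>0$ on $(t',t'')$.

By Lemma 7.2, the ratio $\Gamma'/f'$ is at most $1$ at both endpoints, and its average with weight $f'$ equals $1$. It therefore attains its maximum at an interior point $t$. At this point,

$$\langle\varphi\rangle=-\kappa,\quad\text{where }\kappa:=-\frac{f''}{2f'}\ge0,\qquad\text{and}\qquad\frac{\Gamma'''}{\Gamma'}\le\frac{f'''}{f'}. \tag{7.7}$$

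We will contradict the last inequality. Define

$$Z=\langle z^2\rangle,\qquad T(x)=\frac1{w(x)}\int_x^\infty(\varphi+\kappa)\,w,\qquad g=z(z+n)-D-\kappa.$$

The function $\varphi$ is strictly increasing, so $T>0$ on $(0,\infty)$. Fubini's theorem gives $\operatorname{Cov}(\varphi,\psi)=\langle T\psi_x\rangle$. Since $W_x=-2Y+Q_x/2$, Lemma 7.4 becomes

$$\frac{\Gamma'''}{2\Gamma'}=2\langle(z-T)Y\rangle+\tfrac12\langle TQ_x\rangle-\kappa\langle D\rangle+2\kappa^2. \tag{7.8}$$

We have $-(zw)_x=(g+\varphi+\kappa)w$. Therefore

$$\langle g\rangle=0,\qquad (z-T)w=\int_x^\infty gw. \tag{7.9}$$

Lemmas 7.1 and 7.3 give two pointwise bounds:

$$g_x=y(2z+n)+z(D+v_x)-D_x\ge y(2z+n)-\lambda z, \tag{7.10}$$

$$\tfrac12Q_x=\tfrac12R_x+v_xJ+(n+z)D\ge(D-\lambda)n+zD-\tfrac12\varepsilon x. \tag{7.11}$$

**The Proof under Condition 1.** Here $\kappa=\lambda=\varepsilon=0$ and $n\ge0$. By (7.10), $g$ is nondecreasing, so (7.9) gives $T\le z$. Then (7.8) and (7.11) give $\Gamma'''/(2\Gamma')\ge\langle TzD\rangle$. This is positive because $\langle D\rangle=\langle z(z+n)\rangle>0$. Since $f'''=0$, we have contradicted (7.7).

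From now on, assume condition 2. In particular, $\kappa s\le10^{-4}$.

**A Lower Bound on $Z$.** We know that $x\le2sz$, $v\ge-\lambda x$, $\ell\le x/t$ and $s/t\le1/8$. These imply

$$-2\lambda sz\le v\le n\le\tfrac54z. \tag{7.12}$$

Apply (7.5) with $\psi=x$. It gives $1\le\frac{17}4\langle xz\rangle\le\frac{17}2sZ$, that is,

$$Z\ge\frac2{17s}. \tag{7.13}$$

**The Inequality $T\le z$.** Let $x>0$ be a zero of $g$. At this point $D\ge0.9z^2-\kappa$, by (7.4) and (7.12).

The function $a$ is decreasing, so $a(0)\ge\langle a\rangle=2Z+\kappa\ge0.2/s$. The function $z$ is increasing, so

$$a(x)\ge a(0)e^{-2xz}\ge\frac{0.2}s\,e^{-4sz^2}\ge\frac{0.2}s-0.8z^2.$$

Thus $y=D+a\ge0.2/s-\kappa>\lambda$ at $x$. By (7.10) and (7.12), $g_x(x)>0$.

It follows that $g$ can change sign only from negative to positive. Now (7.9) gives $T\le z$. Combining this with (7.8), (7.11) and (7.12), we obtain

$$\frac{\Gamma'''}{2\Gamma'}\ge(1-2\lambda s)\langle TzD\rangle-\Bigl(\tfrac54\lambda+\varepsilon s\Bigr)Z-\kappa\langle D\rangle. \tag{7.14}$$

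**A Lower Bound on $\langle TzD\rangle$.** Let $U=\int_0^xzD$. Both $U$ and $-a$ are increasing, so

$$\langle TzD\rangle=\operatorname{Cov}(\varphi,U)\ge2\operatorname{Cov}(z^2,U).$$

Use $u\in[0,1)$ as the coordinate, and put $K=D/c$. Then

$$\frac{dJ}{du}=K,\qquad \frac{dz}{du}=K+m,\qquad \frac{dU}{du}=zK.$$

By Lemma 7.1, $K$ is nonnegative and nondecreasing. Hence $z^2/u^2$ and $U/u^2$ are nondecreasing. Chebyshev's integral inequality also gives

$$U=\tfrac12J^2+m\int_0^uu'K\,du'\ge\tfrac12J^2+\tfrac12muJ=\tfrac12zJ.$$

Under $\langle\cdot\rangle$, the density of $u$ is proportional to $w/c$. This density is nonincreasing, because $z+n\ge0$. So $u$ is a mixture of uniform variables on intervals starting at $0$, and therefore $\langle u^4\rangle\ge\frac95\langle u^2\rangle^2$.

Tilt the measure by $u^2$, and apply Chebyshev's inequality to the three nondecreasing functions $u^2$, $z^2/u^2$ and $U/u^2$. This gives

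$$\langle z^2U\rangle\ge\frac{\langle u^4\rangle}{\langle u^2\rangle^2}\,Z\langle U\rangle\ge\tfrac95Z\langle U\rangle.$$

We conclude that

$$\langle TzD\rangle\ge\tfrac45Z\langle zJ\rangle. \tag{7.15}$$

It remains to bound $\langle zJ\rangle$ from below. By (7.5) with $\psi=J$, we have $\langle D\rangle\le\frac{17}4\langle zJ\rangle$. By (7.9) and (7.12),

$$(1-2\lambda s)Z+\langle zJ\rangle-\kappa\le\langle D\rangle\le\tfrac94Z.$$

Therefore $\langle zJ\rangle\ge\frac4{13}\bigl[(1-2\lambda s)Z-\kappa\bigr]$.

**Conclusion.** Insert these estimates into (7.14), and use (7.4) and (7.13). We find

$$\frac{\Gamma'''}{2\Gamma'}\ge\frac Zs\left[\frac{16}{65}\cdot\frac{57}{59}\Bigl(\frac{57}{59}\cdot\frac2{17}-10^{-4}\Bigr)-\frac5{4\cdot59}-0.0052-\frac94\cdot10^{-4}\right].$$

The bracket exceeds $3\cdot10^{-4}$. Hence $\Gamma'''/\Gamma'\ge7\cdot10^{-5}/s^2>f'''/f'$, which contradicts (7.7). ∎

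### 7.4 Proof of Corollary 4.2

Change time by $t=\xi'(q)/\xi'(1)$, and let $f$ be the inverse map. Replace $h$ by $\tilde h=h/\sqrt{\xi'(1)}$. After rescaling $\gamma$, the zero-temperature Parisi functional is a positive multiple of

$$\Phi_\gamma(0,\tilde h)-\frac12\int\gamma f.$$

Here $f$ is concave, $t_-=0$ and $b=\xi'(1)/\xi''(1)$.

The functional has a minimizer [AC17]. By (P3), adding an atom to $d\gamma$ shows that $F\ge0$. Rescaling $\gamma$ shows that $\int F\,d\gamma=0$. By (7.2), $\gamma$ is unbounded. Thus the minimizer is stationary and $\sup S=1$.

By (7.3), $(1+\tilde h^2)s_0\le(1+\tilde h^2)e^{-\tilde h^2}/b^2$. This tends to zero as $|h|\to\infty$, so condition 2 of Theorem 4.1 holds for large $|h|$.

For $\xi(q)=q^p$, we have $b=1/(p-1)$ and $\tilde h^2=h^2/p$. Moreover,

$$|f''|/f'\le1/t,\qquad f'''/f'\le2/t^2. \tag{7.16}$$

It therefore suffices that $p^2(1+\tilde h^2)e^{-\tilde h^2}$ be below an absolute constant. The stated bound on $h$ ensures this. ∎

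### 7.5 Proof of Theorem 3.1

Let $f$ be given by (3.1), so that $b=4\alpha/(p-1)$.

**Choice of $(\gamma,h)$.** By (P2),

$$\mathcal P(\gamma,h)\ge(1-|\mu|)|h|+\tfrac12\int\gamma\,(1-f). \tag{7.17}$$

Fix $\Lambda>0$. The order parameters bounded by $\Lambda$ form a compact subset of $L^1$. Hence $\mathcal P$ has a minimizer $(\gamma,h)$ subject to $\gamma\le\Lambda$. Differentiating in $h$ gives $u(0,h)=\mu$.

Identify $\gamma$ with the measure $\nu=d\gamma+(\Lambda-\gamma(1-))\delta_1$ on $[t_-,1]$, which has mass $\Lambda$. By (P3), $\nu$ minimizes $\int F\,d\nu$ among measures of this mass. It is therefore supported on the minimizers of $F$. By (7.2), $\min F<0=F(1)$.

Thus $(\gamma,h)$ is stationary, $t_1:=\max S<1$, and $\gamma=\Lambda$ on $[t_1,1)$. Since $\mathcal P(0,0)\le1$, the bound (7.17) gives

$$(1-t_1)^2\le\frac4{b\Lambda}. \tag{7.18}$$

Next, (P2) gives $\mathbb E|X_1|=\mathbb E[X_1\operatorname{sgn}X_1]=\mu h+\int\gamma\Gamma+\int\mathbb Ec$. Consequently,

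$$\mathcal P(\gamma,h)=\int_0^1\mathbb Ec\,dt+\frac12\int F\,d\nu\le\int_0^{t_1}\mathbb Ec\,dt+\sqrt{1-t_1}. \tag{7.19}$$

The last step uses $\int F\,d\nu\le0$, the Cauchy–Schwarz inequality and $\int\mathbb Ec^2\le1$.

**Checking the No-Gap Criterion.** Lemma 7.1 at time $0$ gives

$$\mathbb P(|G|\le|h|)\le|\mu|. \tag{7.20}$$

*General $p$.* Let $\eta=1-\alpha\le c_0/(p\log p)$. By (7.20), $h^2\le2\log(1/\eta)$. The first bound in (7.3) gives $s_0\le(p-1)\eta$. Hence

$$(1+h^2)s_0\le p\eta\bigl(1+2\log(1/\eta)\bigr).$$

The right side tends to zero with $c_0$, uniformly in $p$. The bounds (7.16) also hold for (3.1). So condition 2 of Theorem 4.1 is satisfied once $c_0$ is small enough.

*The case $p=2$ and $1/3\le\alpha\le3/4$.* Here $f$ is affine and $b=4\alpha$. By (7.3), condition 1 holds if $2h^2+e^{-h^2}/b^2\le1$. The left side is increasing in $h^2$.

- If $\alpha\le0.7$, then $h^2\le0.276$ by (7.20), and $b\ge4/3$. The left side is below $0.98$.
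- If $0.7\le\alpha\le3/4$, then $h^2\le0.455$ and $b\ge2.8$. The left side is below $0.992$.

*The case $p=2$ and $\alpha\ge3/4$.* Now $s_0\le\sigma:=e^{-h^2}/9$. If $h^2\le4/9$, condition 1 holds. Otherwise $t_0\ge0.928$, and

$$\theta^2s_0\le\frac1{9e\cdot0.928^2}<\frac1{20}.$$

If $\lambda_0>0$, then $h^2>t_0>0.92$, and

$$\lambda_0s_0\le\frac{(h^2-1)_+\sigma+\sigma^2}{(1-\sigma)^2}.$$

- For $h^2\le3/2$, we have $(h^2-1)_+\sigma\le0.0124$ and $\sigma\le0.0443$.
- For $h^2\ge3/2$, we have $(h^2-1)\sigma\le e^{-2}/9$ and $\sigma\le0.0248$.

In both cases $\lambda_0s_0<0.0165<1/60$, so condition 2 holds.

We have shown that $S=[t_0,t_1]$ in every case. Lemma 7.2 now gives (3.3).

**Upper Bound on $M^*$.** We use [BM26, Theorem 1.2] in the following form. Consider $n$ Ising spins divided into species with proportions $\varrho=(\varrho_j)$. Let the Hamiltonian $\mathcal H$ have covariance $n\xi(R)$, where $R_j=n^{-1}\sum_{i\in\text{species }j}\sigma_i\sigma_i'$. Assume that $\xi$ is a polynomial with nonnegative coefficients and no constant term. Restrict to a slice on which the species magnetizations tend to $(\mu_j)$. Then, for $\beta\ge0$,

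$$-\frac1n\mathbb E\log\sum_{\sigma\in\text{slice}}2^{-n}e^{\sqrt{2\beta}\,\mathcal H(\sigma)-n\beta\xi(\varrho)}\longrightarrow\sup_\pi\inf_q\Bigl\{\sum_j\varrho_j\,\mathsf g_{\mu_j}(q_j)-\int_0^1q\cdot\pi+\beta\int_0^1\xi(\pi)\Bigr\}.$$

Here $\pi$ and $q$ range over tuples of bounded, nonnegative, nondecreasing paths. The functional $\mathsf g_\mu$ depends only on $\mu$.

Apply this with $n=pN$ and $\varrho_j=1/p$ to $\mathcal H=N^{-(p-1)/2}k^p\operatorname{Ave}$. Up to an $O(1)$ error in the covariance, and up to a Gaussian term common to all configurations, this model has

$$\xi(R)=\frac1p\prod_{j=1}^p\frac{1+2\mu+pR_j}4-\frac1p\Bigl(\frac{1+2\mu}4\Bigr)^p.$$

By Gaussian interpolation, neither correction changes the limiting expected free energy. The coefficients of $\xi$ are nonnegative because $\alpha\ge1/4$.

Restrict the supremum to paths with $\pi_j=\pi_0/p$ for all $j$. The infimum then splits over the species. What remains is the formula for the one-species model with mixture $\xi_1(r)=\xi(r/p,\dots,r/p)$ and magnetization $\mu$. Let $\beta\to\infty$, keeping in mind the minus sign in the formula. We find that the limit superior of $\mathbb E\max\mathcal H/(pN)$ is at most the ground-state energy of this one-species model on its slice.

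Now add the external field $h\sqrt{\xi_1'(1)}$ and remove the magnetization constraint. The Parisi upper bound [Gue03, Pan14], at inverse temperature tending to infinity, bounds the constrained ground-state energy by $\sqrt{\xi_1'(1)}\,\mathcal P(\gamma,h)$. This holds for every $h$ and every bounded $\gamma$.

To match the notation, note that $\xi_1'(1)=\alpha^{p-1}/4$, and that $t=\xi_1'(r)/\xi_1'(1)$ is equivalent to $r=f(t)$. The linear term of $\xi_1$ accounts for the interval $[0,t_-)$. Gaussian concentration now gives

$$k^{(p-1)/2}M^*\le V+o(1)\quad\text{w.h.p.} \tag{7.21}$$

**Analysis of Algorithm 1.** In Step 2 of round $r$, mode $j$ reads the projection of $\boldsymbol A$ onto

$$\mathcal V_r^j=\bigl\{\Delta_r^j\otimes_j\mathbf v:\ \mathbf v\perp\mathbf e_0^j,\dots,\mathbf e_r^j\bigr\},$$

where $\otimes_j$ places $\mathbf v$ in mode $j$. This subspace is determined by the earlier rounds and the internal randomness.

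These subspaces are mutually orthogonal. For the same mode and $r'<r$, we have $\Delta_{r'}^j\perp\Delta_r^j$. For different modes $j'\ne j$ and $r'\le r$, the $j$th factor of $\mathcal V_{r'}^{j'}$ lies in the span of $\mathbf e_0^j,\dots,\mathbf e_r^j$. Moreover, (3.4) gives

$$\|\Delta_r^j\|^2=q_r^{p-1}-q_{r-1}^{p-1}=\alpha^{p-1}(\tau_{r+1}-\tau_r).$$

By Gaussian conditioning, the increments used in Step 3 are independent $\mathcal N(0,\tau_{r+1}-\tau_r)$ variables. The $pN$ simulated processes are therefore exactly i.i.d. copies of $(\zeta,B,X)$.

For the analysis, define $\mathbf e_L^j$ and $\mathbf m_L^j$ by performing Step 1 once more. We have $\mathbb E\chi_r\chi_{r'}=q_{\min(r,r')}$, and $q_r$ is strictly increasing. The law of large numbers then gives $\|\mathbf m_r^j-\mathbf x_r^j/\sqrt N\|\to0$ in probability.

Expand $\bigotimes_j\mathbf m_L^j$ in the tensors $\mathbf e_{a_1}^1\otimes\cdots\otimes\mathbf e_{a_p}^p$. There are two kinds of terms.

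- Suppose that the largest index $r=\max_ja_j$ occurs at least twice. The tensor is then known at the start of round $r$, and it is orthogonal to everything read so far. Its inner product with $\boldsymbol A$ is standard normal.
- Suppose that the largest index occurs only in mode $j$, and that the second largest is $r$. These terms sum to $\Delta_r^j\otimes_j(\mathbf m_L^j-\mathbf m_r^j)$, which lies in $\mathcal V_r^j$.

It follows that, in probability,

$$\begin{aligned}
\frac1{\sqrt N}\Bigl\langle\boldsymbol A,\bigotimes_j\mathbf m_L^j\Bigr\rangle
&=\frac1{\sqrt N}\sum_{j}\sum_{r<L}\langle\mathbf g_r^j,\mathbf m_L^j-\mathbf m_r^j\rangle+o(1)\\
&\longrightarrow p\alpha^{\frac{p-1}2}\sum_{r<L}\mathbb E\bigl[(B_{\tau_{r+1}}-B_{\tau_r})(\chi_L-\chi_r)\bigr]
=\frac p2\,\alpha^{\frac{p-1}2}\int_0^{\tau_L}\mathbb Ec\,dt.
\end{aligned}$$

The last equality is Itô's isometry.

Since $\mathbb E\operatorname{sgn}X_1=\mu$, the final adjustment changes only $o(N)$ indices. Hence $\|\mathbf 1_{I_j}/\sqrt N-\mathbf m_L^j\|\le\sqrt\delta/2+o(1)$. A net argument shows that the injective norm of $\boldsymbol A$ is $O(\sqrt N)$ w.h.p. Combining these facts with (7.19), we obtain w.h.p.

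$$k^{(p-1)/2}\operatorname{Ave}(\mathcal I)\ge V-\frac p{2\alpha}\sqrt{1-t_1}-C_{p,\alpha}\sqrt\delta-o(1).$$

By (7.18), the two losses can be made arbitrarily small by taking $\Lambda$ large and then $\delta$ small. Together with (7.21), this proves convergence to $V$ and the approximation guarantee. We have $V>0$ because fixing $I_1,\dots,I_{p-1}$ and choosing the best $I_p$ already gives a positive limit.

The algorithm performs $pL$ contractions, each of cost $O(N^p)$. Apart from these, it evaluates finitely many fixed functionals of a Brownian path. Replace these functionals by close $L^2$ approximations that are piecewise linear in finitely many Gaussian variables. The increments remain exactly Gaussian, and the limit above depends continuously on finitely many second moments. The additional loss is therefore arbitrarily small. ∎

### 7.6 Proof of Theorem 5.1

Put $\eta=1-\alpha$ and $\Sigma=pNH(\alpha)$. There are $e^{\Sigma+o(N)}$ subtensors. By the AM–GM inequality, the averages of two subtensors at distance $d$ have correlation at most $(1-d)^p\le e^{-pd}$.

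**A Counting Estimate.** In one mode, the number of sets obtained by replacing a fraction $d$ of the chosen indices is $\exp\bigl(N\mathcal G(d)+o(N)\bigr)$, where

$$\mathcal G(d)=\alpha H(d)+\eta H(\alpha d/\eta).$$

This function is concave, and it is increasing on $[0,\eta]$. We use the bounds

$$H(x)\le x\log(e/x),\qquad H(\alpha)\ge\alpha\eta\log\frac1{\alpha\eta}\ge\alpha\eta\log4.$$

They give

$$\mathcal G(\eta/1000)\le\frac1{1000}\Bigl(1+\frac{2\log(1000e)}{\log4}\Bigr)H(\alpha)<0.0125\,H(\alpha).$$

Our hypothesis says that $10/p\le\eta/1000$. By Jensen's inequality over the modes, every ball of radius $10/p$ contains at most $e^{0.013\Sigma}$ subtensors for large $N$.

**Ground-State Value.** A maximal packing has at least $e^{0.987\Sigma-o(N)}$ members, with pairwise correlations at most $e^{-5}$. Slepian's inequality and Gaussian concentration then give $M^*\ge0.98E_{\max}$ w.h.p. In particular, $\frac34M^*\ge0.72E_{\max}$ w.h.p.

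**Interpolation.** Let $\boldsymbol A'$ be an independent copy of $\boldsymbol A$. For $0\le i\le K$, set

$$\boldsymbol A_i=\cos\frac{i\pi}{2K}\,\boldsymbol A+\sin\frac{i\pi}{2K}\,\boldsymbol A'.$$

Call a subtensor *good* for $\boldsymbol A_i$ if its average in $\boldsymbol A_i$ is at least $0.72E_{\max}$.

Consider pairs $(\mathcal I,\mathcal I')$ at distance at most $10/p$, with $\mathcal I$ good for $\boldsymbol A_0$ and $\mathcal I'$ good for $\boldsymbol A_i$. If the distance is at least $5/p$, or if $i=K$, the two averages have correlation at most $e^{-5}$. The expected number of pairs of these two types is at most

$$(K+1)\exp\Bigl(\Sigma\Bigl[1.013-\frac{2(0.72)^2}{1+e^{-5}}\Bigr]+o(N)\Bigr)=o(1).$$

Suppose that a stable algorithm succeeds w.h.p., and let $\mathcal I_i$ be its output on $\boldsymbol A_i$. Then, w.h.p., every $\mathcal I_i$ is good and consecutive outputs are within distance $5/p$.

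The distance $d(\mathcal I_0,\mathcal I_i)$ starts at $0$. By the estimate above, it avoids $[5/p,10/p]$ and ends above $10/p$. This is impossible with steps of size at most $5/p$. ∎
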